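\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\area}{Area}
\newcommand{\slfs}{\mathcal{L}_{\mathrm{sys}}^{\mathrm{fill}}}
\newcommand{\RR}{\mathrm{R}}

\begin{document}

\title[Short filling closed multi-geodesics]{Short filling closed multi-geodesics from two right-angled polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Wang and Wu determined, up to universal multiplicative constants, the least length of a filling closed multi-geodesic on a closed hyperbolic surface, in terms of the genus and the short geodesics. We give a short proof of their theorem, with smaller constants in the upper bound. We draw a curve system that cuts the surface into two $4g$-gons, and we see that it fills by making both polygons regular and right-angled. Its length is controlled by covering the thick part with disks.
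\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite set of closed geodesics on a closed hyperbolic surface is a \emph{filling closed multi-geodesic} if every component of its complement is an open disk. Such systems appear in Thurston's construction of pseudo-Anosov maps \cite{Thu88} and in Kerckhoff's solution of the Nielsen realization problem \cite{Ker83}.

Let $X$ be a closed orientable hyperbolic surface of genus $g\ge2$. We write $\slfs(X)$ for the least total length of a filling closed multi-geodesic on $X$, and we put
\[
\RR(X)=\sum_{\ell(\gamma)<1}\log\frac1{\ell(\gamma)},
\]
the sum being over primitive unoriented closed geodesics. Y.~Gao, J.~Wang and Z.~Wang \cite{GWW25a} found the minimum of $\slfs$ over moduli space; see \cite{AH15} for earlier work on filling pairs. For an individual surface, the main theorem of Y.~Gao, Z.~Wang and Y.~Wu \cite[Theorem 1.1]{GWW25b} states that
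\begin{equation}\label{e:gww}
\pi(g-1)+\RR(X)\le\slfs(X)\le300g+12\RR(X).
\end{equation}

\subsection{Uniform bounds for $\slfs$}
The purpose of this note is to prove \eqref{e:gww} by a simpler argument, which yields slightly more.

\begin{theorem}\label{t:main}
Every closed orientable hyperbolic surface $X$ of genus $g\ge 2$ satisfies
\[
\pi(g-1)+\RR(X)\le\slfs(X)\le284(g-1)+4\RR(X).
\]
\end{theorem}

\noindent The difficulty is in the upper bound. The proof in \cite{GWW25b} builds a short filling graph from Buser's trigon decomposition \cite[Theorem 4.5.2]{Bus10}. It then passes to a shortest filling graph, whose existence and regularity come from \cite{MNPR17}, and joins the midpoints of adjacent edges. A case analysis in the universal cover excludes disks, monogons and bigons, and theorems of Hass and Scott \cite{HS85,HS94} show that the resulting curves fill.

We keep the plan of finding a short graph and turning it into curves of at most twice its length, but we use none of these tools. Take any graph whose complement is one disk, and use only the midpoints of the $2g$ edges outside a spanning tree. The resulting curves cut the surface into exactly two $4g$-gons. They are therefore already geodesic in the hyperbolic metric that makes both polygons regular and right-angled, and filling does not depend on the metric. As for the short graph, it only has to meet every non-contractible loop. The boundary circles of a cover of the thick part by disks, together with one arc across each collar, have this property. Apart from basic surface topology and hyperbolic geometry, the only result we quote is the Collar Theorem.

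Several ingredients are borrowed. Curves through midpoints of edges come from \cite[Section 3]{GWW25b}, where it is also remarked that they are geodesic for a regular triangulation of the plane. Our proof of the lower bound is essentially the one given there. Realizing a curve system by gluing regular polygons is a familiar device, used in \cite{AH15,GGH23,BP26} to minimize lengths over moduli or Teichm\"uller space. The count of disks is the usual packing argument. Finally, Proposition \ref{p:double} below could also be deduced by doubling edges and applying the much more general decomposition theorem for Eulerian graphs of Schrijver \cite{Sch91} and de Graaf--Schrijver \cite{dGS97}, which we do not use.

\subsection{Random hyperbolic surfaces}
The results on Weil--Petersson random surfaces in \cite[Theorems 1.2 and 1.3]{GWW25b} use the upper bound in \eqref{e:gww} only through its statement, so they hold with $284$ in place of $300$. For closed Brooks--Makover surfaces made of $2N$ triangles, the bound $\slfs<6N$ is proved in \cite[Theorem 1.4]{GWW25b} with probability tending to $1$. Our construction gives it for every such surface of genus at least $2$ (Corollary \ref{c:bm}).

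\subsection*{Plan of the paper}
Section \ref{s:pre} recalls collars and a criterion for filling. Section \ref{s:graph} converts graphs into filling closed multi-geodesics, and Section \ref{s:proof} proves Theorem \ref{t:main}. Section \ref{s:bm}, which the theorem does not need, treats Brooks--Makover surfaces.

\section{Preliminaries}\label{s:pre}

\subsection{Collars}
Set $\rho=\arcsinh1=0.881\ldots$. Let $\gamma_1,\dots,\gamma_k$ be the simple closed geodesics of $X$ of length at most $2\rho$, and write
\[
\ell_i=\ell(\gamma_i),\qquad w_i=\arcsinh\frac1{\sinh(\ell_i/2)}=\log\coth\frac{\ell_i}4 .
\]

\begin{theorem}[{Collar Theorem, \cite[Theorems 4.1.1 and 4.1.6]{Bus10}}]\label{t:collar}
We have $k\le3g-3$. The collars $A_i=\{x:d(x,\gamma_i)\le w_i\}$ are pairwise disjoint, and $A_i$ is isometric to $[-w_i,w_i]\times\mathbb R/\mathbb Z$ with the metric $dt^2+\ell_i^2\cosh^2t\,d\theta^2$. At every point outside the collars, the injectivity radius is greater than $\rho$.
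\end{theorem}

In particular, a primitive closed geodesic of length less than $1$ lies in a collar, and so is one of the $\gamma_i$. The inequalities $\max\{1,1/s\}\le\coth s\le1+1/s$ for $s>0$ give
\[
\max\{1,1/\ell_i\}\le e^{w_i}\le5\max\{1,1/\ell_i\}.
\]
Taking logarithms, summing, and using $3\log5<5$, we obtain
\begin{equation}\label{e:width}
\RR(X)\le\sum_{i=1}^kw_i\le\RR(X)+5(g-1).
\end{equation}

\subsection{A criterion for filling}

\begin{definition}
A subset of $X$ is \emph{blocking} if it meets every loop that is not contractible in $X$.
\end{definition}

The following lemma is standard; we prove it for completeness.

\begin{lemma}\label{l:fill}
\begin{enumerate}
\item A closed multi-geodesic is filling if and only if it is blocking.
\item Suppose that $c_1,\dots,c_m$ form a filling closed multi-geodesic for some hyperbolic metric on the surface underlying $X$. If $c_i'$ is freely homotopic to $c_i$ for each $i$, then $\bigcup c_i'$ is blocking.
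\end{enumerate}
\end{lemma}

\begin{proof}
(1) A loop contained in a disk is contractible, so filling implies blocking. Conversely, let $\Gamma$ be a blocking multi-geodesic. Each component of $X\setminus\Gamma$ is covered by a component $U$ of the complement of the preimage of $\Gamma$ in $\mathbb H^2$. The set $U$ is open and convex, hence a disk. It projects injectively, since otherwise some path in $U$ would project to a non-contractible loop missing $\Gamma$.

(2) We work in the metric for which the $c_i$ are geodesic. Let $\alpha$ be a non-contractible loop, and let $\alpha^*$ be the closed geodesic, possibly multiply covered, in its free homotopy class. Then $\alpha^*$ crosses some $c_i$ transversely. Otherwise either $\alpha^*$ or a nearby parallel curve would miss $\bigcup c_i$, contrary to (1). So $\alpha^*$ and $c_i$ have lifts to $\mathbb H^2$ whose endpoints at infinity are linked. Lifting the homotopies gives lifts of $\alpha$ and $c_i'$ at bounded distance from these two lines. They have the same linked endpoints, so they intersect. Hence $\alpha$ meets $c_i'$.
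\end{proof}

\section{From blocking graphs to filling closed multi-geodesics}\label{s:graph}

By a \emph{graph} we mean a finite graph embedded in $X$, not necessarily connected, with piecewise smooth edges. Its \emph{faces} are the components of its complement, and its length is the sum of the lengths of its edges.

\begin{lemma}\label{l:spine}
Every blocking graph has a subgraph whose complement is a single open disk.
\end{lemma}

\begin{proof}
Let $G$ be a blocking subgraph that is minimal under inclusion. A simple closed curve $c\subset X\setminus G$ is contractible, so it bounds a closed disk $\Delta\subset X$. A loop missing $G\setminus\Delta$ is homotopic to a loop missing $G$: replace its portions inside $\Delta$ by paths in $c$. Thus the subgraph $G\setminus\Delta$ is blocking, and minimality gives $G\cap\Delta=\emptyset$. So every simple closed curve in a face bounds a disk in that face, and all faces are open disks.

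If there were more than one face, some edge would have different faces on its two sides. Deleting that edge would merge the two faces into one disk and leave a smaller blocking graph.
\end{proof}

\begin{proposition}\label{p:double}
Every blocking graph $K$ contains closed edge paths that together traverse each edge at most twice and whose geodesic representatives fill $X$. Consequently,
\[
\slfs(X)\le2\ell(K).
\]
\end{proposition}

\begin{proof}
Let $G\subset K$ be given by Lemma \ref{l:spine}. Cutting $X$ along $G$ produces a closed disk $P$ whose boundary traverses each edge of $G$ twice. In particular $G$ is connected, and we choose a spanning tree $T$. By Euler's formula, exactly $2g$ edges of $G$ lie outside $T$. Mark their midpoints.

The marked points appear $4g$ times on $\partial P$, and divide it into arcs $a_1,\dots,a_{4g}$. Keeping its endpoints fixed, push each $a_j$ slightly into the interior of $P$ to obtain an arc $b_j$. In $X$, the arcs $b_j$ form a $4$-valent graph $C$ whose vertices are the marked points (Figure \ref{f:cross}).

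\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\fill[gray!25] (-3,.6)--(-.6,.6)--(0,0)--(-.6,-.6)--(-3,-.6)--cycle;
\fill[gray!25] (3,.6)--(.6,.6)--(0,0)--(.6,-.6)--(3,-.6)--cycle;
\draw[dashed] (-3,0)--(3,0) node[right]{$G$};
\draw[thick] (-3,.6)--(-.6,.6)--(.6,-.6)--(3,-.6) node[right]{$C$};
\draw[thick] (-3,-.6)--(-.6,-.6)--(.6,.6)--(3,.6) node[right]{$C$};
\fill (0,0) circle (2pt);
\node at (0,.8){$Q_1$};
\node at (0,-.8){$Q_1$};
\node at (-1.8,.3){$Q_2$};
\node at (1.8,.3){$Q_2$};
\end{tikzpicture}
\caption{The graph $C$ near a marked point. Along the edges of $T$, the two strands of $C$ do not cross.}
\label{f:cross}
\end{figure}

Cutting $X$ along $C$ gives two pieces, and each $b_j$ occurs once in the boundary of each piece. The first piece, $Q_1$, is the disk enclosed by the $b_j$ in $P$. The second piece, $Q_2$, is assembled from the strips between $a_j$ and $b_j$. It deformation retracts onto the graph obtained by cutting $G$ at the marked points. That graph is a tree, namely $T$ with $4g$ half-edges attached, so $Q_2$ is also a disk. Thus $X$ is glued from two $4g$-gons, with four corners at each vertex.

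Since $4g>4$, there is a regular right-angled hyperbolic $4g$-gon. Identify $Q_1$ and $Q_2$ with two copies of it, glued by isometries of the sides. Four right angles meet at each vertex, so this defines a second hyperbolic metric on the surface. Let $c_1,\dots,c_m$ be the closed curves obtained by following $C$ straight through every vertex. In the second metric they are geodesics, and they cut the surface into two disks. By Lemma \ref{l:fill}(2), their geodesic representatives in the original metric form a blocking set. By Lemma \ref{l:fill}(1), these representatives fill $X$.

Finally, replace every $b_j$ by $a_j$. This homotopes the $c_i$ to closed edge paths that together traverse each edge of $G$ twice. Their total length in the original metric is $2\ell(G)\le2\ell(K)$, and their geodesic representatives are no longer.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

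We begin with the lower bound, following \cite[Proposition 4.2]{GWW25b}.

\begin{proposition}\label{p:lower}
Every filling closed multi-geodesic $\Gamma$ on $X$ satisfies
\[
\ell(\Gamma)\ge\max\{2\pi(g-1),\,2\RR(X)\}.
\]
\end{proposition}

\begin{proof}
Each face of $\Gamma$ lifts to a convex polygon $F$ in the upper half-plane, and Stokes' theorem gives $\area(F)=\int_{\partial F}dx/y\le\ell(\partial F)$. Summing over the faces, we get $4\pi(g-1)\le2\ell(\Gamma)$.

Since $\Gamma$ is blocking, it meets every circle $\{t\}\times\mathbb R/\mathbb Z$ in $A_i$. The $1$-Lipschitz function $t$ therefore maps $\Gamma\cap A_i$ onto $[-w_i,w_i]$, so $\ell(\Gamma\cap A_i)\ge2w_i$. The collars are disjoint, and \eqref{e:width} gives $\ell(\Gamma)\ge2\RR(X)$.
\end{proof}

For the upper bound we need one short blocking graph.

\begin{proposition}\label{p:graph}
There is a blocking graph $K\subset X$ with
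\[
\ell(K)\le142(g-1)+2\RR(X).
\]
\end{proposition}

\begin{proof}
Choose a maximal set of points $p_1,\dots,p_n$ in $X\setminus\bigcup A_i$ with pairwise distances at least $\rho$. The open disks $B(p_j,\rho)$ cover $X\setminus\bigcup A_i$. By Theorem \ref{t:collar} their closures are embedded, and each boundary circle has length $2\pi\sinh\rho=2\pi$. The disks $B(p_j,\rho/2)$ are disjoint, and each has area at least $\pi\rho^2/4$. Hence
\[
n\le\frac{16(g-1)}{\rho^2}\le21(g-1).
\]

Let $K$ be the union of the $n$ circles $\partial B(p_j,\rho)$ and the $k$ geodesic arcs $[-w_i,w_i]\times\{0\}\subset A_i$. Any two of these meet in finitely many points, so $K$ is a graph. By \eqref{e:width},
\[
\ell(K)=2\pi n+2\sum_{i=1}^k w_i\le(42\pi+10)(g-1)+2\RR(X)\le142(g-1)+2\RR(X).
\]

Consider a loop that misses $K$. If it meets some disk $B(p_j,\rho)$, it stays in that disk. If it meets none, it lies in a single collar and misses the arc across that collar. In both cases it lies in a simply connected set. So $K$ is blocking.
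\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The lower bound is the average of the two bounds in Proposition \ref{p:lower}. For the upper bound, apply Proposition \ref{p:double} to the graph of Proposition \ref{p:graph}:
\[
\slfs(X)\le2\ell(K)\le284(g-1)+4\RR(X).\qedhere
\]
\end{proof}

\begin{remark}
The coefficient $4$ cannot be lowered in any genus. Suppose that $X$ has a pants decomposition in which one separating curve $\gamma_1$ has length $\varepsilon<1$ and all other curves have length $1$. Then $\RR(X)=\log(1/\varepsilon)$. A filling closed multi-geodesic crosses $\gamma_1$ at least twice, traversing $A_1$ each time. Hence $\slfs(X)\ge4w_1\ge4\RR(X)$, and $\RR(X)\to\infty$ as $\varepsilon\to0$.
\end{remark}

\section{A bound for Brooks--Makover surfaces}\label{s:bm}

In the model of \cite{BM04}, one glues $2N$ ideal triangles so that the points where the inscribed circles touch the sides are matched. Let $S_O$ be a connected oriented surface obtained in this way. Let $S_C$ be its conformal compactification, with its hyperbolic metric when the genus is at least $2$.

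\begin{corollary}\label{c:bm}
If $S_C$ has genus at least $2$, then $\slfs(S_C)\le12N\arcsinh\frac12<6N$.
\end{corollary}

\begin{proof}
Draw the graph $K$ dual to the triangulation so that its $3N$ edges pass through the points of tangency. Its faces in $S_C$ are disks, so it is blocking. The closed edge paths given by Proposition \ref{p:double} have at most $6N$ edges in total, so the points of tangency cut them into at most $6N$ pieces.

We estimate these pieces as in \cite[Section 5.2]{GWW25b}. Each lies in one ideal triangle, where it can be straightened to a segment of length at most $d_{\mathbb H^2}(i,i+1)=2\arcsinh\frac12$. By the Schwarz--Pick lemma, the inclusion $S_O\hookrightarrow S_C$ does not increase lengths. Adding up the pieces gives the bound.
\end{proof}

\end{document}
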